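# Steering gKdV solitons by a bilinear control with optimal, exponentially small error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muñoz proved that a bilinear control of size $\varepsilon$ can change the speed of a subcritical gKdV soliton in time $\varepsilon^{-1-\delta_0}$, with error $O(\sqrt\varepsilon)$. We obtain time $\varepsilon^{-1}$ and error $O(e^{-\gamma/\varepsilon})$, and show that in the subcritical case both orders are optimal. The final position is prescribed, the control acts on an arbitrarily short moving interval, and the construction works for every integer power $p\ge2$. We also show that exact steering between solitons of different speeds is impossible in finite time but possible in infinite time.

## 1. Introduction

Let $p\ge 2$ be an integer. We study the real equation
$$\mathcal G[u]:=u_t+(u_{xx}+u^p)_x=a(t,x)\,u,\qquad x\in\mathbb R, \tag{1}$$
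where $a\in L^1_{\rm loc}(L^\infty_x)$ is the control. A *solution* is a distributional solution that is continuous in time with values in $H^1(\mathbb R)$. For $a=0$ there are solitons $Q_c(x-ct)$, $c>0$, with
$$Q_c(y)=\Big[\tfrac{(p+1)c}{2}\operatorname{sech}^2\big(\tfrac{p-1}{2}\sqrt c\,y\big)\Big]^{1/(p-1)},\qquad Q_c''=cQ_c-Q_c^p .$$

### The known result

Muñoz [M, Theorem 1.2] proved the following. Let $p\in\{2,3,4\}$ and $c_f>0$, and fix a small $\delta_0>0$. For small $\varepsilon$ there are a control with $\sup_t\|a(t)\|_{L^2\cap L^\infty}\lesssim\varepsilon$, a time $T\sim\varepsilon^{-1-\delta_0}$ and a translation parameter $\rho$ such that the solution with $u(0)=Q_1$ satisfies
$$\|u(T)-Q_{c_f}(\cdot-\rho(T))\|_{H^1}+|\rho'(T)-c_f|\lesssim\sqrt\varepsilon .$$
He attributes the size of the error to a dispersive tail behind the soliton. He leaves open compactly supported controls and precise control of the position. Guided by inelasticity results such as [M2], he also conjectures that "solitons are never exactly controllable, even in infinite time".

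I know of no later improvement. The 2026 paper [BDP], which treats a linear equation on the torus, describes [M] as the only earlier work on bilinear control of KdV-type equations.

### New results

Fix an initial speed $c_0>0$, a final speed $c_1>0$, a mean speed $\nu>0$ and a length $\ell>0$. Choose a small $\tau\in(0,\frac12)$ and a smooth function $\bar c>0$ on $\mathbb R$ with
$$\bar c=c_0\ \text{ on }(-\infty,\tau],\qquad \bar c=c_1\ \text{ on }[1-\tau,\infty),\qquad \int_0^1\bar c=\nu .$$
For $T>0$ put
$$c(t)=\bar c(t/T),\qquad \rho(t)=\int_0^tc,\qquad R(t,x)=Q_{c(t)}(x-\rho(t)).$$
Thus $R=Q_{c_0}(x-c_0t)$ for $t\le\tau T$, and $R=Q_{c_1}(x-\nu T-c_1(t-T))$ for $t\ge(1-\tau)T$. In Theorems 1 and 2 the constants depend on $p,\bar c,\ell$ but not on $T$.

**Theorem 1.** There are $T_0,\gamma,C>0$ such that for each $T\ge T_0$ there is $a\in C^\infty([0,\infty)\times\mathbb R)$, compactly supported in $x$ at each time, with the following properties. Equation (1) has a unique global solution with $u(0)=Q_{c_0}$, and:

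1. $\sup_{t\ge0}\big(\|a(t)\|_{H^4}+\|u(t)-R(t)\|_{H^1}\big)\le C/T$.
2. For $0\le t\le T$, $a(t)$ is supported in $[\rho(t)-\ell,\rho(t)+\ell]$.
3. $\|u(T)-Q_{c_1}(\cdot-\nu T)\|_{H^1}\le Ce^{-\gamma T}$.
4. As $t\to\infty$, $\|a(t)\|_{H^4}\to0$ and $\|u(t)-Q_{c_1}(\cdot-\nu T-c_1(t-T))\|_{H^1}\to0$.

Note that $\rho'(T)=c_1$ exactly, and that $H^4$ embeds in the class $C^3\cap L^2\cap L^\infty$ used in [M]. Taking $T=1/\varepsilon$ gives this comparison for controls of size $O(\varepsilon)$.

| | [M] | Theorem 1 |
|---|---|---|
| $H^1$ error | $\varepsilon^{1/2}$ | $e^{-\gamma/\varepsilon}$ |
| time | $\varepsilon^{-1-\delta_0}$ | $\varepsilon^{-1}$ |
| final position | not prescribed | $\nu T$, for any $\nu>0$ |
| support of $a(t)$, $t\le T$ | $\mathbb R$ | length $2\ell$, for any $\ell>0$ |
| powers | $2,3,4$ | all integers $p\ge2$ |

On the whole time axis, the speed can be changed with no radiation at all.

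**Theorem 2.** Let $d(t)=\operatorname{dist}(t,[\tau T,(1-\tau)T])$. There is $\gamma_1>0$ such that for all large $T$ there are $U,a^*\in C^\infty(\mathbb R^2)$ with $\mathcal G[U]=a^*U$, with $a^*=0$ for $|x-\rho(t)|\ge\ell$, and with
$$\|U(t)-R(t)\|_{H^m}+\|a^*(t)\|_{H^m}\le C_mT^{-1}e^{-\gamma_1d(t)}\qquad(t\in\mathbb R,\ m\ge0).$$

For the lower bound, let $\|\cdot\|$ be the $L^2$ norm. Let $\|\cdot\|_*$ be the $L^2$ norm if $p\le4$ and the $L^\infty$ norm if $p\ge5$. Write
$$A=\int_0^T\|a(t)\|_{L^\infty}dt,\qquad X_-=\max(-X,0).$$

**Theorem 3.** Let $c_0\ne c_1$ and $B>0$. There is $C=C(p,c_0,c_1,B)$ such that, for all $T>0$, $X\in\mathbb R$ and $a\in L^1(0,T;L^\infty)$, every solution on $[0,T]$ with $\sup_t\|u(t)\|_*\le B$ satisfies
$$\|u(0)-Q_{c_0}\|+\|u(T)-Q_{c_1}(\cdot-X)\|\ge e^{-C(1+T+A+X_-)}.$$

Every solution on $[0,T]$ has some finite $B$. So no control steers $Q_{c_0}$ exactly to a translate of $Q_{c_1}$ in finite time. For steering between solitons of different speeds, Muñoz's conjecture is therefore true in finite time. By Theorem 1(4) and Theorem 2, it is false in infinite time.

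**Optimality.** Let $p\in\{2,3,4\}$ and $c_0\ne c_1$. The identity $\frac d{dt}\|u\|^2=2\int au^2$ gives $|\log(\|u(t)\|/\|u(0)\|)|\le A$. This has two consequences.

* Since $\|Q_{c_0}\|\ne\|Q_{c_1}\|$, a control with $|a|\le\varepsilon$ needs time $T\gtrsim1/\varepsilon$ to achieve a small error.
* If $|a|\le M/T$, then $A\le M$ and one may take $B=e^M\|Q_{c_0}\|$. For $T\ge1$, the error at any position $X\ge0$ is then at least $e^{-C_MT}$.

Thus the time and the error in Theorem 1 have the optimal order. We do not determine the best constant $\gamma$.

Finally, the dependence on $A$ in Theorem 3 also has the optimal order, and large controls work in arbitrarily short time.

**Proposition 4.** There is $C=C(p,c_0,c_1)$ with the following property. For all $T>0$, $X\in\mathbb R$ and $\delta\in(0,1)$ there is a smooth compactly supported control on $[0,T]\times\mathbb R$ with
$$A\le C\big(1+T+|X|+\log(1/\delta)\big)$$
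whose solution from $Q_{c_0}$ satisfies $\sup_t\|u(t)\|_*\le C$ and $\|u(T)-Q_{c_1}(\cdot-X)\|_{H^1}\le\delta$.

### Method and credit

We construct an exact solution of the free equation to the right of the soliton by solving forward in time, and one to the left by solving backward in time. We glue them near the centre. There the solution is positive, so the gluing error is a bilinear control. This gives Theorem 2, and a feedback tracking this trajectory gives Theorem 1. Both steps rest on the explicit Lyapunov weight of Section 3.

The parabolic behaviour of KdV in exponentially weighted spaces is due to Kato [K]. It was used near solitons by Pego and Weinstein [PW], and with damping on a half-line by Pazoto and Rosier [PR]. Virial weights built from the soliton profile appear in Martel [Ma]. We use no spectral or stability theorem for solitons.

## 2. Preliminaries

We write $f\asymp g$ for $f\lesssim g\lesssim f$, and $\langle y\rangle=(1+y^2)^{1/2}$.

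Suppose that $v\in C_tH^1$, that $v_t+v_{xxx}=f\in L^1_tL^2$, and that $\varphi(x)$ is smooth and bounded with bounded derivatives. Mollifying in $x$ and integrating by parts gives Kato's identity
$$\frac d{dt}\int\varphi v^2=-3\int\varphi'v_x^2+\int\varphi'''v^2+2\int\varphi vf. \tag{2}$$

We use the classical local theory for smooth solutions, given by the energy method [BS, K], in the following form. Let $q,h$ be smooth on $[0,\infty)\times\mathbb R$, with compact support in each strip $[0,t]\times\mathbb R$, and let $u(0)\in H^\infty$. Then $\mathcal G[u]=qu+h$ has a maximal solution $u\in C^\infty([0,t^*);H^\infty)$. If $t^*<\infty$, then $\|u(t)\|_{H^2}$ is unbounded. The terms $qu+h$ are harmless in the underlying estimate
$$\tfrac d{dt}\|u\|_{H^m}\le C_m\big(\|q\|_{W^{m,\infty}}+\|u\|_{H^2}^{p-1}\big)\|u\|_{H^m}+\|h\|_{H^m},\qquad m\ge2.$$

A solution $u\in C_tH^2$ of (1) is unique among all solutions with the same data and control. Indeed, if $u+v$ is another one, then (2) with $\varphi=1$ and an integration by parts give, on compact time intervals,
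$$\tfrac d{dt}\|v\|^2\le C(\|u_x\|_{L^\infty}+\|a\|_{L^\infty})\|v\|^2 .$$

**Lemma 5.** Let $\mu,\eta>0$, and let $\varphi$ be any translate of $e^{2\mu x}/(1+\eta e^{2\mu x})$. Let $u\in C([0,T];H^1)$ solve $\mathcal G[u]=au+h$, with $a\in L^1L^\infty$, $h\in L^1L^2$ and $\sup_t\|u(t)\|_*\le B$. Then, with $C=C(p,\mu,B)$,
$$\|\sqrt\varphi\,u(T)\|\le e^{CT+A}\Big(\|\sqrt\varphi\,u(0)\|+\int_0^T\|\sqrt\varphi\,h\|\,dt\Big).$$

*Proof.* We have $0<\varphi'\le2\mu\varphi$, $|\varphi''|\le2\mu\varphi'$ and $|\varphi'''|\le4\mu^2\varphi'$. By (2),
$$\frac d{dt}\int\varphi u^2=-3\int\varphi'u_x^2+\int\varphi'''u^2+\frac{2p}{p+1}\int\varphi'u^{p+1}+2\int\varphi u(au+h).$$
By Gronwall's inequality it suffices to show that
$$\int\varphi'|u|^{p+1}\le\int\varphi'u_x^2+C\int\varphi'u^2 .$$
For $p\ge5$ this is immediate. For $p\le4$, on each unit interval $J$ the Gagliardo–Nirenberg and Young inequalities give, for any $\sigma>0$,
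$$\int_J|u|^{p+1}\le CB^{p-1}\|u\|_{L^2(J)}^{(5-p)/2}\|u\|_{H^1(J)}^{(p-1)/2}\le\sigma\int_Ju_x^2+C_\sigma\int_Ju^2 .$$
Take $\sigma=e^{-2\mu}$ and sum over $J$, using $\sup_J\varphi'\le e^{2\mu}\inf_J\varphi'$. ∎

## 3. A Lyapunov weight

Let $I\subset(0,\infty)$ be the range of $\bar c$, and put $r=\ell/3$. Fix $\chi\in C_c^\infty(-\ell,\ell)$ with $\chi\ge0$ and $\chi=1$ on $[-2r,2r]$. For a constant $K>0$ set
$$V_c=pQ_c^{p-1},\qquad D_cv=v'''-cv'+(V_cv)'+K\chi v .$$
Fix $\mu_0>0$ so small that, for all $c\in I$,
$$2\mu_0<\sqrt c,\qquad 2\mu_0\le(p-1)\sqrt c\,\tanh\big(\tfrac{p-1}2\sqrt c\,r\big). \tag{3}$$

**Lemma 6.** For each $\mu\in(0,\mu_0]$ there are $K,\kappa>0$ and a smooth function $W_c(y)$ on $I\times\mathbb R$ such that
$$W_c\asymp e^{2\mu y},\qquad |\partial_yW_c|+|\partial_cW_c|\lesssim e^{2\mu y},$$
and
$$2\int W_c\,v\,D_cv\ge\kappa\|e^{\mu y}v\|_{H^1}^2\qquad\text{whenever }c\in I,\ e^{\mu y}v\in H^3. \tag{4}$$

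*Proof.* By density we may take $v\in C_c^\infty$. First fix $c$, and write $Q=Q_c$, $V=V_c$, $k=\sqrt c$ and $\alpha=2\mu$. For a smooth weight $W$, integration by parts gives
$$2\int WvD_cv=\mathcal H_W(v)+2K\int\chi Wv^2,$$
where
$$\mathcal H_W(v)=\int\big(3W'v'^2+P_Wv^2\big),\qquad P_W=(c-V)W'-W'''+V'W .$$

*Step 1: an exact weight on the right.* Let $\mathcal L=-\partial_y^2+c-V$ and $g=-Q'$. Then $\mathcal Lg=0$, and $g>0$ for $y>0$. Using $g''=(c-V)g$ and its derivative, we get for any $W$
$$-3(W'g')'+P_Wg=\mathcal L\big[(Wg)'\big]. \tag{5}$$
On $y>0$ define
$$w=\frac{Q(0)-Q}{g}.$$
Then $(wg)'=g$, so (5) vanishes for $W=w$. Writing $v=gf$ therefore gives
$$\mathcal H_w(v)=3\int w'g^2f'^2,\qquad v\in C_c^\infty(0,\infty).$$

Put $s=Q/Q(0)\in(0,1)$. From $Q'^2=cQ^2(1-s^{p-1})$ and $Q''=cQ(1-\frac{p+1}2s^{p-1})$ we find
$$w'=\frac{Q'^2+(Q(0)-Q)Q''}{Q'^2}=\frac{1-\frac{p+1}2s^{p-1}+\frac{p-1}2s^p}{s(1-s^{p-1})}.$$
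The last numerator vanishes at $s=1$, and its $s$-derivative is $\frac{p-1}2s^{p-2}(ps-p-1)<0$. Hence $w'>0$. On $[r,\infty)$ we thus have
$$g\asymp e^{-ky},\qquad w\asymp w'\asymp e^{ky},\qquad |w''|+|w'''|\lesssim e^{ky}.$$
The identity $k\int e^{-ky}f^2=2\int e^{-ky}ff'$ and Cauchy–Schwarz give $\int e^{-ky}f'^2\ge\frac{k^2}4\int e^{-ky}f^2$. So for some $\kappa_0>0$,
$$\mathcal H_w(v)\ge\kappa_0\int w'v^2,\qquad v\in C_c^\infty(r,\infty). \tag{6}$$

*Step 2: lowering the growth rate to $\alpha$.* Let $\theta=\alpha/k\in(0,1)$ and $S\ge1$. Define
$$Z(\xi)=(1+\xi/S)^{(1-\theta)/2},\qquad \omega=\frac1{Z(w)},\qquad W=\int_0^{w}Z(\xi)^{-2}d\xi .$$
Then $W'=\omega^2w'$. For $v\in C_c^\infty(r,\infty)$, integration by parts gives
$$\mathcal H_W(v)-\mathcal H_w(\omega v)=\int\Big[3\omega(w'\omega')'-(\omega^2w')''+\omega^2w'''+V'(W-\omega^2w)\Big]v^2 .$$
The first three terms in the bracket add up to
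$$-\omega\omega'w''+(\omega\omega''-2\omega'^2)w'=-\frac{Z''(w)\,w'^3}{Z(w)^3},$$
which is nonnegative because $Z$ is concave. Since $Z$ is increasing and $1\le Z(\xi)^2\le1+\xi/S$,
$$0\le W-\omega^2w\le(1-\omega^2)w\le\omega^2w^2/S .$$
Also $|V'|\lesssim e^{-ky}$, so $|V'|w^2\lesssim w'$ on $[r,\infty)$. Thus (6) gives
$$\mathcal H_W(v)\ge(\kappa_0-C/S)\int W'v^2,$$
with $C$ independent of $S$. Fix $S$ large. On $[r,\infty)$ we then have $W\asymp W'\asymp e^{\alpha y}$ and $|W'''|\lesssim e^{\alpha y}$. Hence, for $v\in C_c^\infty(r,\infty)$,
$$\mathcal H_W(v)\gtrsim\int e^{\alpha y}v^2. \tag{7}$$

*Step 3: the left side.* On $(-\infty,-r]$ take $W=\eta e^{\alpha y}$. Choose $\eta>0$ so small that the two pieces extend to a smooth function on $\mathbb R$ with $W'>0$. By (3), $V'\ge\alpha V$ on $(-\infty,-r]$. There
$$P_W=\big(\alpha(c-\alpha^2)+V'-\alpha V\big)W\ge\alpha(c-\alpha^2)W .$$
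So (7) also holds for $v\in C_c^\infty(-\infty,-r)$.

*Step 4: localization.* Take smooth functions with $\chi_-^2+\chi_0^2+\chi_+^2=1$, where $\chi_\pm$ is supported in $\{\pm y>r\}$ and equals $1$ on $\{\pm y\ge2r\}$. By (7) and $W'>0$,
$$\mathcal H_W(v)=\sum_j\mathcal H_W(\chi_jv)-3\sum_j\int W'\chi_j'^2v^2\ge\kappa_1\int e^{\alpha y}v^2-C\int_{-2r}^{2r}v^2$$
for some $\kappa_1>0$. For large $K$, this gives $2\int WvD_cv\ge\kappa_1\int e^{\alpha y}v^2$. Directly from the definition of $\mathcal H_W$ we also have
$$2\int WvD_cv\ge\kappa_2\int e^{\alpha y}v'^2-C\int e^{\alpha y}v^2$$
for some $\kappa_2>0$. A convex combination of these two inequalities proves (4) for the fixed $c$.

*Step 5: dependence on $c$.* Keep $W$ fixed and replace $c$ by $\tilde c$ in the operator. This changes $P_W$ by $O(|c-\tilde c|e^{\alpha y})$. So (4), with $\kappa/2$, holds for $\tilde c$ near $c$.

Cover $I$ by finitely many such neighbourhoods, with weights $W^j$, and take a subordinate smooth partition of unity $\lambda_j(c)$. Use the largest $K$ and the smallest $\kappa$. The left side of (4) is linear in the weight, so $W_c=\sum_j\lambda_j(c)W^j$ has all the required properties. ∎

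## 4. Proof of Theorem 2

In this section and the next, $T$ is large and implicit constants are independent of $T$. We use the coordinates $(t,y)$ with $y=x-\rho(t)$. For a function $v(t,y)$,
$$\mathcal G[R+v]=v_t+v_{yyy}-cv_y+(V_cv)_y+N_c(v)_y+c'\partial_cQ_c, \tag{8}$$
where $c=c(t)$ and $N_c(v)=\sum_{j=2}^p\binom pjQ_c^{p-j}v^j$.

Apply Lemma 6 with $\mu=\mu_0$. Fix a smooth $\zeta(y)$ equal to $0$ for $y\le-r$ and to $1$ for $y\ge r$. We solve on $\mathbb R^2$ the auxiliary equation
$$v_t+D_{c(t)}v+(\zeta N_c(v))_y=-c'\partial_cQ_c. \tag{9}$$
By (8), any solution satisfies $\mathcal G[R+v]=0$ for $y\ge\ell$.

For $f=e^{\mu y}v$, equation (9) reads
$$f_t+(\partial_y-\mu)^3f-\mathcal B(t)f=\mathcal N(t,f)+h,$$
where
$$\mathcal B(t)f=(\partial_y-\mu)\big((c-V_c)f\big)-K\chi f,\qquad h=-c'e^{\mu y}\partial_cQ_c,$$
$$\mathcal N(t,f)=-(\partial_y-\mu)\sum_{j=2}^p\binom pj\zeta e^{-(j-1)\mu y}Q_c^{p-j}f^j .$$
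Because of $\zeta$, all coefficients in $\mathcal N$ are bounded, together with all their $y$-derivatives, uniformly in $t$ and $T$.

**The linear flow.** The Fourier multiplier $e^{-t(\partial_y-\mu)^3}$ has a symbol of modulus $e^{t(\mu^3-3\mu\xi^2)}$. For $0<t\le1$ and $\sigma\ge0$, it therefore maps $H^s$ to $H^{s+\sigma}$ with norm $O(t^{-\sigma/2})$. Also, $\mathcal B(t):H^{s+1}\to H^s$ is uniformly bounded.

Duhamel iteration now gives the evolution operator $\mathcal S(t,t')$ of the left side, with
$$\|\mathcal S(t,t')\|_{H^s\to H^{s+\sigma}}\le C_s(t-t')^{-\sigma/2},\qquad 0<t-t'\le1,\quad s\ge0,\quad \sigma\in\{0,1,\tfrac32\}. \tag{10}$$
One obtains the case $\sigma=1$ first, and then inserts it in Duhamel's formula to get the other two.

If $v_t+D_{c(t)}v=0$ with $e^{\mu y}v\in C_tH^3$, then Lemma 6 and $|c'|\lesssim1/T$ give
$$\frac d{dt}\int W_{c(t)}v^2\le-(\kappa-C/T)\|e^{\mu y}v\|^2 .$$
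Hence $\|\mathcal S(t,t')\|_{L^2\to L^2}\lesssim e^{-2\gamma_1(t-t')}$, with $\gamma_1>0$ independent of large $T$.

If $t-t'\ge1$, use this decay on $[t',t-1]$, and apply (10) on finitely many subintervals of $[t-1,t]$. Together with (10), this gives
$$\|\mathcal S(t,t')\|_{H^s\to H^{s+3/2}}\le C_s\big(1+(t-t')^{-3/4}\big)e^{-2\gamma_1(t-t')},\qquad t>t',\ s\ge0. \tag{11}$$

**The nonlinear problem.** Let $Y_s$ be the space of $f\in C(\mathbb R;H^s)$ with finite norm $\sup_te^{\gamma_1d(t)}\|f(t)\|_{H^s}$. Since $d$ is $1$-Lipschitz, (11) shows that
$$\mathcal Jf(t)=\int_{-\infty}^t\mathcal S(t,t')f(t')\,dt'$$
is bounded from $Y_s$ to $Y_{s+3/2}$, uniformly in $T$. Since $d=0$ on the support of $c'$, we have $\|h\|_{Y_s}\le C_s/T$.

For $s\ge1$, $H^s$ is an algebra. So $\mathcal N:Y_s\to Y_{s-1}$ is a bounded polynomial map with no constant or linear term. For large $T$, the map $f\mapsto\mathcal J(\mathcal N(f)+h)$ is therefore a contraction on a ball of radius $C/T$ in $Y_1$.

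Each use of the fixed point equation gains half a derivative. So the fixed point satisfies $\|f\|_{Y_s}\le C_s/T$ for all $s$. The equation gives the same bounds for $f_t$, and smoothness in time.

Put $\epsilon(t)=T^{-1}e^{-\gamma_1d(t)}$. We have found a smooth $v_+$ with $\mathcal G[R+v_+]=0$ for $y\ge\ell$ and
$$\|e^{\mu_0y}v_+(t)\|_{H^m}+\|e^{\mu_0y}\partial_tv_+(t)\|_{H^m}\le C_m\epsilon(t).$$

**Reflection and gluing.** Apply the same construction to the speed $c(T-t)$, obtaining $\tilde v_+$. Set $v_-(t,y)=\tilde v_+(T-t,-y)$. Every term of (8) changes sign under this reflection, and $d(T-t)=d(t)$. So $\mathcal G[R+v_-]=0$ for $y\le-\ell$, and $v_-$ obeys the same bounds with the weight $e^{-\mu_0y}$. Define
$$U=R+\zeta v_++(1-\zeta)v_-,\qquad F=\mathcal G[U].$$
Then $F=0$ for $|y|\ge\ell$. By (8) and the bounds on $v_\pm$,
$$\|\cosh(\mu_0y)(U-R)(t)\|_{H^m}+\|F(t)\|_{H^m}\le C_m\epsilon(t). \tag{12}$$
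For large $T$ we have $U\ge\frac12\min_{c\in I}Q_c(2\ell)>0$ on $|y|\le2\ell$. Set $a^*=F/U$ there and $a^*=0$ elsewhere. This proves Theorem 2. ∎

## 5. Proof of Theorem 1

Put $\gamma=\gamma_1\tau$ and $\delta=e^{-\gamma T}$. Now take $\mu=\mu_0/2$, and let $K,W_c$ be given by Lemma 6 for this $\mu$. By (12),
$$|\partial_y^jU|\le C_je^{-2\mu|y|},\qquad \|\cosh(2\mu y)(U-R)(t)\|_{H^8}\lesssim\delta\quad\text{for }t=0,T. \tag{13}$$

### The feedback

Fix a smooth $\beta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Define
$$b(t,y)=\frac2t\,\beta\Big(\frac t{T^4}\Big)\,\beta\Big(\frac{-y}{t^{1/2}}\Big)\Big(1-\beta\Big(\frac{-y}{t^{3/2}}\Big)\Big),$$
with $b=0$ for $t\le T^4$. This late, weak damping will remove the remaining radiation. It has the following properties:

* $b\ge0$, and $b(t)$ is supported in $[-2t^{3/2},-t^{1/2}]$.
* If $t\ge2T^4$, then $b=2/t$ on $[-t^{3/2},-2t^{1/2}]$.
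* $\|b(t)\|_{H^4}\lesssim\min(T^{-1},t^{-1/4})$, and $\|\partial_y^jb(t)\|_{L^\infty}\le C_j\langle t\rangle^{-3/2}$ for $j\ge1$.

In this section put $h=-bU$. For $t\ge T^4$ and large $T$ we have $e^{-\mu\sqrt t/2}\le\delta$. So (13) gives
$$\|e^{\mu y}h(t)\|\lesssim\delta e^{-5\mu\sqrt t/2},\qquad\|\langle y\rangle h(t)\|_{H^8}\lesssim\delta e^{-\mu\sqrt t}. \tag{14}$$

Let $u$ be the maximal smooth solution, on $[0,t^*)$, of
$$\mathcal G[u]=F-K\chi(y)(u-U)-bu,\qquad u(0)=Q_{c_0}. \tag{15}$$
The difference $z=u-U$ satisfies
$$z_t+z_{yyy}-cz_y+\sum_{j=1}^p(m_jz^j)_y+(K\chi+b)z=h,\qquad m_j=\binom pjU^{p-j}. \tag{16}$$
Here $m_p=1$. For $j<p$, $m_j$ and all its $y$-derivatives are $O(e^{-2\mu|y|})$. The initial value $z(0)=(R-U)(0)$ is controlled by (13).

We first justify the weighted computations below. Apply Lemma 5 with $2\mu$ in place of $\mu$ and let $\eta\to0$. This shows that $\|e^{2\mu x}u(t)\|$ is locally bounded on $[0,t^*)$. Interpolation on unit intervals gives
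$$\|e^{\mu x}f\|_{H^m}^2\lesssim\|e^{2\mu x}f\|\,\|f\|_{H^{2m}}.$$
Hence $e^{\mu y}z$ is continuous in time with values in every $H^m$, and by (16) it is $C^1$.

### The bootstrap

Suppose that, for some $t_1<t^*$,
$$\sup_{[0,t_1]}\|z\|_{H^8}+\int_0^{t_1}\|z\|_{H^2}\,dt\le\frac1T. \tag{17}$$
By (13) this holds for small $t_1$. The following estimates hold on $[0,t_1]$, with constants independent of $t_1$ and $T$.

**Step 1: weighted decay.** Write (16) as $z_t+D_cz+bz+(qz)_y=h$, where
$$q=m_1-V_c+\sum_{j\ge2}m_jz^{j-1}.$$
By (12) and (17), $\|q\|_{L^\infty}\lesssim1/T$. Therefore
$$\Big|\int(W_cz)_y\,qz\Big|+\Big|c'\int\partial_cW_c\,z^2\Big|\lesssim T^{-1}\|e^{\mu y}z\|_{H^1}^2 .$$
Let $n^2=\int W_{c(t)}z^2$. Lemma 6 and $b\ge0$ give
$$(n^2)'\le-\kappa'n^2+Cn\|e^{\mu y}h\|$$
for some $\kappa'>0$. Using (13), (14) and $\sqrt t\le\sqrt{t'}+\sqrt{t-t'}$ in Gronwall's inequality, we get
$$\|e^{\mu y}z(t)\|\lesssim\delta e^{-5\mu\sqrt t/2}. \tag{18}$$

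**Step 2: the $L^2$ norm.** We have $\int z(m_jz^j)_y=\frac1{j+1}\int(m_j)_yz^{j+1}$, which vanishes for $j=p$. Hence
$$\frac d{dt}\|z\|^2+2\int bz^2\le C\|e^{\mu y}z\|^2+2\|h\|\|z\| .$$
By (14) and (18),
$$\|z(t)\|\lesssim\delta,\qquad \frac d{dt}\|z\|^2+2\int bz^2\le C\delta^2e^{-\mu\sqrt t}. \tag{19}$$

**Step 3: the $H^8$ norm.** Put $z_i=\partial_y^iz$, $\psi=2+\tanh\mu y$ and $\lambda=\operatorname{sech}\mu y$. Then $\psi'=\mu\lambda^2$. By (2),
$$\frac d{dt}\int\psi z_8^2=-3\mu\|\lambda z_9\|^2+\int(\psi'''-c\psi')z_8^2+2\int\psi z_8\,\partial_y^8\Big(h-\sum_j(m_jz^j)_y-K\chi z-bz\Big).$$
We estimate the terms in three groups.

*Localized linear terms.* The functions $\psi',\psi''',m_1,\chi$ and their derivatives are $O(\lambda^2)$. Since $|\lambda^{(i)}|\le C_i\lambda$, we have $\|\lambda z\|_{H^m}\asymp\sum_{i\le m}\|\lambda z_i\|$. So these terms contribute at most $C\|\lambda z\|_{H^8}\|\lambda z\|_{H^9}$. The inequality $\|f\|_{H^8}\le\|f\|^{1/9}\|f\|_{H^9}^{8/9}$ first gives $\|\lambda z\|_{H^9}\lesssim\|\lambda z_9\|+\|\lambda z\|$, and then
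$$C\|\lambda z\|_{H^8}\|\lambda z\|_{H^9}\le\mu\|\lambda z_9\|^2+C'\|\lambda z\|^2 .$$
The first term on the right is absorbed. The second is controlled by (18), since $\lambda\le2e^{\mu y}$.

*Nonlinear terms.* For $j\ge2$, the Leibniz rule and the Gagliardo–Nirenberg product inequalities give
$$\|\partial_y^9(m_jz^j)-jm_jz^{j-1}z_9\|\lesssim\|z\|_{W^{1,\infty}}^{j-1}\|z\|_{H^8}.$$
In the remaining top-order term, write $z_8z_9=\frac12(z_8^2)_y$ and integrate by parts. The total contribution is $O(\|z\|_{H^2}\|z\|_{H^8}^2)$.

*Damping and source.* The term $-2\int\psi bz_8^2$ is nonpositive. Terms containing a derivative of $b$ are $O(\langle t\rangle^{-3/2}\|z\|_{H^8}^2)$. The source contributes $O(\delta e^{-\mu\sqrt t}\|z\|_{H^8})$.

Let $E=\delta^2+\int\psi z_8^2$. By (19), $\|z\|_{H^8}^2\lesssim E$. We have shown that
$$E'\le C\big(\|z\|_{H^2}+\langle t\rangle^{-3/2}\big)E .$$
By (13) and (17),
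$$\|z(t)\|_{H^8}\lesssim\delta. \tag{20}$$

**Step 4: a spatial moment.** For $L\ge1$ let $\omega=\langle y\rangle/\langle y/L\rangle$. Then $1\le\omega\le\langle y\rangle$, and $|(\omega^2)^{(i)}|\lesssim\omega$ for $i=1,2,3$, uniformly in $L$. Apply (2) to (16) with $\varphi=\omega^2$, and use
$$\int(\omega^2)'z_y^2=-\int z\big((\omega^2)'z_y\big)_y,\qquad \int\omega^2z(z^p)_y=-\frac p{p+1}\int(\omega^2)'z^{p+1}.$$
For $j<p$ we have $\|\omega(m_jz^j)_y\|\lesssim\|z\|_{H^1}$. Dropping the damping terms, we obtain
$$\frac d{dt}\|\omega z\|^2\le C\|\omega z\|\big(\|z\|_{H^2}+\|\langle y\rangle h\|\big).$$
Integrate using (13), (14) and (17), and let $L\to\infty$. This gives
$$\|\langle y\rangle z(t)\|\lesssim1. \tag{21}$$

**Step 5: decay.** By (18) and (21),
$$\int_{y>-2\sqrt t}z^2\lesssim e^{-\mu\sqrt t},\qquad\int_{y<-t^{3/2}}z^2\lesssim t^{-3}.$$
For $t\ge2T^4$, $b=2/t$ on the rest of the line. So (19) gives
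$$\frac d{dt}\|z\|^2+\frac4t\|z\|^2\le Ct^{-4},\qquad\text{that is,}\qquad (t^4\|z\|^2)'\le C .$$
Hence $t^4\|z(t)\|^2\lesssim T^{16}\delta^2+t\lesssim t$ for such $t$. For $t\le2T^4$, use $\|z\|\lesssim\delta\lesssim T^{-6}$. In both cases $\|z(t)\|\lesssim\langle t\rangle^{-3/2}$. With (20),
$$\|z(t)\|_{H^2}\le\|z\|^{3/4}\|z\|_{H^8}^{1/4}\lesssim\delta^{1/4}\langle t\rangle^{-9/8}. \tag{22}$$

By (20) and (22), the left side of (17) is at most $C\delta^{1/4}$. For large $T$ this is less than $1/(2T)$. By continuity, (17) holds for all $t_1<t^*$. The $H^2$ norm of $u$ is then bounded. So $t^*=\infty$, and all the estimates above are global.

### The control

By (12) and (20), on $|y|\le2\ell$ the solution $u$ is bounded below by a positive constant independent of $t$ and $T$. Define
$$a=\frac{F-K\chi z}{u}-b,$$
where the fraction is taken to be $0$ for $|y|\ge\ell$. This is a smooth function of $(t,x)$, compactly supported in $x$. By (15), $u$ solves (1) with this control, and by Section 2 it is the only solution. Moreover,
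$$\|a\|_{H^4}+\|u-R\|_{H^1}\lesssim\epsilon(t)+\|z\|_{H^4}+\|b\|_{H^4}.$$
The right side is $O(1/T)$. It tends to $0$ as $t\to\infty$, because $\|z\|_{H^4}^2\le\|z\|\|z\|_{H^8}$. This proves assertions 1 and 4. Assertion 2 holds because $b=0$ on $[0,T]$. Assertion 3 follows from (13) and (20). ∎

## 6. Proof of Theorem 3

The function $u(T-t,X-x)$ solves (1) with the control $-a(T-t,X-x)$. This substitution exchanges the roles of $c_0$ and $c_1$, and preserves $T,X,A,B$. So we may assume $c_1<c_0$. Fix $\mu$ with $\sqrt{c_1}<\mu<\sqrt{c_0}$.

If the sum of the two errors is at least $1$, there is nothing to prove. Otherwise let $\delta\in(0,1)$ be any upper bound for that sum, and set
$$\varphi(x)=\frac{e^{2\mu(x-X)}}{1+\delta^2e^{2\mu(x-X)}} .$$
We have $\varphi\le\min(\delta^{-2},e^{2\mu(x-X)})$ and $e^{\mu x}Q_{c_0}\in L^2$. Hence
$$\|\sqrt\varphi\,u(0)\|\le1+Ce^{-\mu X}.$$

For $x-X\ge\mu^{-1}\log(1/\delta)$ we have $\varphi\ge\frac12\delta^{-2}$. Also $Q_{c_1}(y)\gtrsim e^{-\sqrt{c_1}\,y}$ for $y\ge0$. With $\sigma=1-\sqrt{c_1}/\mu>0$, it follows that
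$$\|\sqrt\varphi\,u(T)\|\ge\|\sqrt\varphi\,Q_{c_1}(\cdot-X)\|-1\ge C^{-1}\delta^{-\sigma}-1 .$$

Lemma 5 now gives $\delta^{-\sigma}\le Ce^{CT+A+\mu X_-}$. Thus every such $\delta$ is at least $e^{-C'(1+T+A+X_-)}$, and so is the sum of the errors. ∎

## 7. Proof of Proposition 4

Let $L\ge1+|X|+c_0T$, and let $\beta$ be the cutoff of Section 5. Set
$$S_0=Q_{c_0}(x-c_0t),\qquad S_1=Q_{c_1}(x-X),\qquad \vartheta=\frac tT\big(1-\beta(|x|/L)\big),$$
and define
$$u=e^\phi,\qquad \phi=(1-\vartheta)\log S_0+\vartheta\log S_1 .$$
Then $u(0)=Q_{c_0}$ and $0<u\le S_0+S_1$, so $\|u(t)\|_*\le C$.

All derivatives of $\log Q_c$ of positive order are bounded. Hence $|\log S_1-\log S_0|\lesssim L$ on $|x|\le2L$. Since $|\partial_x^j\vartheta|\lesssim L^{-j}$, the functions $\phi_x,\phi_{xx},\phi_{xxx}$ are $O(1)$, and $|\phi_t|\lesssim1+L/T$. Define the smooth control
$$a=\frac{\mathcal G[u]}u=\phi_t+\phi_{xxx}+3\phi_x\phi_{xx}+\phi_x^3+pu^{p-1}\phi_x .$$
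It vanishes for $|x|\ge2L$, where $u=S_0$, and it satisfies $A\lesssim T+L$.

Finally, $u(T)=S_1$ on $|x|\le L$, and $u+|u_x|\lesssim S_0+S_1$ everywhere. With $k=\min(\sqrt{c_0},\sqrt{c_1})$, this gives
$$\|u(T)-S_1\|_{H^1}\le Ce^{-k(L-|X|-c_0T)},$$
where we may take $C\ge1$. Choose $L=1+|X|+c_0T+k^{-1}\log(C/\delta)$. ∎
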